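\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\nsg}{\mathcal{S}}
\newcommand{\gens}{\mathcal{A}}
\newcommand{\typ}{\mathcal{T}}
\newcommand{\cplx}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Random numerical semigroups and their minimal free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

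\begin{abstract}
We determine the typical size of every module in the minimal free resolution of a random numerical semigroup ring. Select each positive integer as a generator with probability $p$, and let $e$ be the resulting embedding dimension. With probability tending to $1$ as $p\to0$, the $i$-th Betti number is $\binom{e-1}{i}p^{-\gamma_i+o(1)}$ for all $i$ simultaneously, where $\gamma_i=\sqrt{i(i+2)}-i$. Thus a minimal presentation has $p^{-(\sqrt3-1)+o(1)}$ relations, and the type is $p^{-1+o(1)}$. We also prove that the Betti numbers are asymptotically normally distributed. The proofs combine a count of squarefree divisor complexes that are homotopy spheres with lower bounds for Koszul homology obtained from pure resolutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a \emph{numerical semigroup}, that is, an additive submonoid of $\NN=\ZZ_{\ge0}$, and suppose $\NN\setminus S$ is finite. The least positive element of $S$ is its \emph{multiplicity} $m$, the largest integer outside $S$ is its \emph{Frobenius number} $F$, and the size of its minimal generating set is its \emph{embedding dimension} $e$. The relations among the generators are recorded by the semigroup ring $\kk[S]$ over a field $\kk$. This ring is a quotient of a polynomial ring in $e$ variables, and the ranks $\beta_0,\ldots,\beta_{e-1}$ in its minimal free resolution are the \emph{Betti numbers} of $S$. Two of them are classical invariants \cite{RG}. The number $\beta_1$ counts the relations in a minimal presentation of $S$, or equivalently the moves in a minimal Markov basis for the corresponding knapsack equation. It is unbounded already for $e=4$ \cite{Bresinsky}. The number $\beta_{e-1}$ is the \emph{type} of $S$, which is at most $2$ when $S$ is irreducible.

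Arnol'd \cite{Arnold} asked what a typical numerical semigroup looks like, and for a fixed number of generators the distribution of $F$ is now well understood \cite{BS,Marklof}. De Loera, O'Neill and Wilburne \cite{DLOW} introduced a model in which the number of generators grows. One writes $\nsg\sim S(M,p)$ for the outcome of the following experiment:
\begin{enumerate}
\item place each positive integer up to $M$ in a set $\gens$ with probability $p$, independently;
\item let $\nsg$ be the semigroup generated by $\gens$.
\end{enumerate}
They bounded the expected embedding dimension, genus and Frobenius number. Bogart and Morales \cite{BM} improved the upper bounds. Kravitz, Morales and Schildkraut \cite{KMS} then showed, for $M=\infty$, that $F$ typically has order $p^{-1}\log^2(1/p)$ and $e$ has order $\log^2(1/p)$, and they asked about further invariants. See \cite{BK} for an extension to $\NN^d$.

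These results concern the gaps and generators of $\nsg$. To our knowledge, the order of growth of the number of relations, of the type, and of the other Betti numbers has not been found. (The type was studied in \cite{KS} for the quite different model of a uniform semigroup of given genus.) Work on random free resolutions has instead centered on monomial ideals \cite{DHKS,EY} and on formal Betti tables \cite{EEL}. In the last of these papers, Ein, Erman and Lazarsfeld proposed that the Betti numbers of very positive projective embeddings follow a normal distribution, and proved this for smooth curves. Erman and Yang \cite{EY} found the same pattern in the first row of the Betti table of a sparse random flag complex.

We describe the whole Betti sequence of $\nsg$. Set
\[
\gamma_i=\sqrt{i(i+2)}-i,
\]
so that $\gamma_0=0$, $\gamma_1\approx0.732$, $\gamma_2\approx0.828$, $\gamma_3\approx0.873$, and $\gamma_i$ increases to $1$.

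\begin{thm}\label{t:main}
Fix $\varepsilon>0$. Let $\nsg\sim S(M,p)$, where $p\to0$ and $p^{-1}\log^2(1/p)\le M\le\infty$. With probability tending to $1$, the semigroup $\nsg$ is cofinite and the following hold over every field.
\begin{enumerate}[a)]
\item For every $0\le i\le e-1$,
\[
\binom{e-1}{i}\,p^{-\gamma_i+\varepsilon}\le\beta_i\le\binom{e-1}{i}\,p^{-\gamma_i-\varepsilon}.
\]
\item A minimal presentation of $\nsg$ has $p^{-(\sqrt3-1)+o(1)}$ relations, and $\nsg$ has type $p^{-1+o(1)}$.
\item The Betti numbers are normally distributed: for every $0\le i\le e-1$,
\[
\left|\sqrt{\frac{\pi e}{2}}\cdot\frac{\beta_i}{\beta_0+\cdots+\beta_{e-1}}-\exp\left(-\frac{2(i-e/2)^2}{e}\right)\right|\le\varepsilon.
\]
\end{enumerate}
\end{thm}

The hypothesis covers, for instance, $p=M^{-\alpha}$ for every $0<\alpha<1$. Every cofinite semigroup satisfies $\beta_i\le m\binom{e-1}{i}$, and here $m=p^{-1+o(1)}$. Part~(a) says that this bound is too large by a power of $1/p$ for each fixed $i$, and is correct up to a factor $p^{o(1)}$ as soon as $i\to\infty$. By part~(b), a random semigroup is very far from irreducible. Part~(c) is the analogue of the Ein--Erman--Lazarsfeld law for the total Betti numbers of a random monomial curve.

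The proof has three stages. We first show that almost all of the Ap\'ery set of $\nsg$ lies in a short interval (Proposition~\ref{p:apery}). For fixed $i$, we then obtain $\gamma_i$ by counting integers with exactly $i+1$ factorizations whose supports form a homotopy sphere (Theorem~\ref{t:fixed}). For growing $i$ we use a deterministic argument, which bounds Koszul homology from below by tensoring with a pure resolution (Propositions~\ref{p:killed} and~\ref{p:mostlykilled}). This gives the remaining Betti numbers (Theorem~\ref{t:uniform}) and the normal law (Theorem~\ref{t:normal}).

\section{Background}\label{sec:background}

All asymptotic notation refers to $p\to0$, and \emph{a.a.s.}\ means ``with probability tending to $1$''. Implied constants may depend on parameters that have been declared fixed. The letter $e$ always denotes the embedding dimension. We put
\[
L=\log(1/p)\qquad\text{and}\qquad\sigma=\frac{3L^2}{2\pi^2p},
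\]
and we often absorb factors $L^{O(1)}$ into $p^{o(1)}$. The probabilistic inequalities we use are in \cite{AS}.

Let $C$ be a finite set indexing variables $x_a$, write $\kk[x_C]$ for the polynomial ring in these variables, and write $(x_C)$ for the ideal they generate. For a $\kk[x_C]$-module $N$, let $H_i(C;N)=\Tor_i^{\kk[x_C]}(N,\kk)$ be its Koszul homology, and set
\[
h_i(C;N)=\dim_\kk H_i(C;N),\qquad P(C;N)=\sum_ih_i(C;N)z^i.
\]
The symbol $\preceq$ denotes coefficientwise inequality of polynomials in $z$, and $\dim$ means $\dim_\kk$.

\begin{lm}\label{l:onevariable}
Let $a\notin C$, and let $N$ be a finite-dimensional $\kk[x_{C\cup\{a\}}]$-module with $x_a^\nu N=0$. Then
\[
\nu^{-1}(1+z)P(C;N)\preceq P(C\cup\{a\};N)\preceq(1+z)P(C;N).
\]
\end{lm}

\begin{proof}
There is an exact sequence
\[
0\to\coker\big(x_a\mid H_i(C;N)\big)\to H_i(C\cup\{a\};N)\to\ker\big(x_a\mid H_{i-1}(C;N)\big)\to0.
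\]
The kernel and cokernel of $x_a$ on $H_i(C;N)$ both have dimension equal to the number of its Jordan blocks, and each block has size between $1$ and $\nu$.
\end{proof}

Now let $S$ be cofinite, and let $R=\kk[S]$ have basis $\{\chi^s:s\in S\}$. For a minimal generator $a$, the variable $x_a$ acts on $R$ as $\chi^a$. The \emph{Ap\'ery set} $\Ap(S)$ consists of the least element of $S$ in each residue class modulo $m$. It indexes a basis of $\bar R=R/(\chi^m)$, and its largest element is $W=F+m$. Let $G$ be the set of minimal generators other than $m$. Since $\chi^m$ is a nonzerodivisor, $h_i(C\cup\{m\};R)=h_i(C;\bar R)$ for every $C\subseteq G$. In particular,
\begin{equation}\label{e:artinian}
\beta_i=h_i(G;\bar R)\le m\binom{e-1}{i}.
\end{equation}

For $s\in S$ and a set $C$ of minimal generators, the \emph{squarefree divisor complex} is
\[
\Delta_s^C=\Big\{B\subseteq C: s-\sum_{a\in B}a\in S\Big\}.
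\]
Its augmented chain complex is the degree $s$ part of the Koszul complex of $R$, so \cite{BH,CM}
\begin{equation}\label{e:divisor}
h_i(C;R)=\sum_{s\in S}\dim\widetilde H_{i-1}(\Delta_s^C;\kk).
\end{equation}
We omit $C$ when it is the whole minimal generating set. A \emph{factorization} of $s$ is an expression of $s$ as a sum of minimal generators. The complex $\Delta_s^C$ is covered by one simplex for each factorization of $s$, whose vertices are the elements of $C$ used by that factorization. When these simplices are nonempty, the nerve theorem \cite[Theorem~10.6]{Bjorner} says that $\Delta_s^C$ is homotopy equivalent to the complex whose faces are the sets of factorizations sharing an element of $C$.

Finally, we need the existence of pure resolutions. It is due to Eisenbud, Fl{\o}ystad and Weyman \cite{EFW} in characteristic $0$, and to Eisenbud and Schreyer \cite[Theorem~5.1]{ES} over any field. The formula for the ranks follows from the Hilbert series \cite{HK,HM}.

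\begin{thm}\label{t:pure}
Let $d_0<\cdots<d_n$ be integers. Over the standard graded polynomial ring in $n$ variables, there is a nonzero finite-dimensional graded module $Y$ with a free resolution $0\to E_n\to\cdots\to E_0$ in which $E_j$ is generated in degree $d_j$. The rank of $E_j$ is
\[
b_j=\frac{n!\,\dim Y}{\prod_{l\ne j}|d_l-d_j|}.
\]
\end{thm}

\section{Distribution of the Ap\'ery set}\label{sec:apery}

The goal of this section is Proposition~\ref{p:apery}, which locates $\Ap(\nsg)$ with the precision needed later. As in \cite{BM,KMS}, we cover the residue classes modulo a small generator by sums of other generators. We reveal $\gens$ in two rounds: first the approximate position of each element, and then its exact value. From now on $\nsg$ is as in Theorem~\ref{t:main}.

\begin{notation}\label{n:profile}
Let $\ell=\lceil p^{-1}L^{-4}\rceil$, and let $X$ be the largest multiple of $\ell$ not exceeding $L^2/p$, so that $6\sigma<X\le M$. Let $a_1<\cdots<a_k$ be the elements of $\gens$ up to $X$, and put $\bar a_j=\ell\lceil a_j/\ell\rceil$. We call $(\bar a_1,\ldots,\bar a_k)$ the \emph{profile}. For $f\in\ZZ^k$, the \emph{weight} and \emph{rounded weight} of $f$ are
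\[
w(f)=\sum_jf_ja_j\qquad\text{and}\qquad\bar w(f)=\sum_jf_j\bar a_j.
\]
The profile determines the counting function $\Phi(s)=\#\{f\in\NN^k:\bar w(f)\le s\}$ and, for $\tau>0$,
\[
Z(\tau)=\sum_{f\in\NN^k}\exp\Big(-\frac{\tau L}{2\sigma}\bar w(f)\Big)=\prod_{j=1}^k\Big(1-\exp\Big(-\frac{\tau L}{2\sigma}\bar a_j\Big)\Big)^{-1}.
\]
\end{notation}

\begin{lm}\label{l:profile}
The profile a.a.s.\ has the following properties.
\begin{enumerate}[(a)]
\item The $\bar a_j$ are distinct, and $2/(pL)\le\bar a_1\le(\log L)/p$.
\item $\#\{j:\bar a_j\le x\}=(1+o(1))px$ uniformly for $L^{1/2}/p\le x\le X$.
\item $\log Z(\tau)=L/(2\tau)+o(L)$ uniformly for $\tau$ in compact subsets of $(0,\infty)$.
\end{enumerate}
\end{lm}

\begin{proof}
Part~(a) fails with probability at most $(X/\ell)(p\ell)^2+2/L+(1-p)^{(\log L)/p-\ell}=o(1)$.

For~(b), fix $\delta>0$ and apply Chebyshev's inequality at the points $x=(1+\delta)^tL^{1/2}/p$ below $X$, and at $X$. The probability that the relative error exceeds $\delta$ at one of them is $O(L^{-1/2})$. Monotonicity handles the remaining $x$, and we let $\delta\to0$ slowly.

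For~(c), fix $\tau$, and put $\theta=\tau L/(2\sigma)$ and $\varphi(v)=-\log(1-\exp(-v))$. Then $\log Z(\tau)$ is a sum of independent terms, one for each integer up to $X$. Since $\varphi$ is decreasing, $\theta\ell\to0$ and $\theta X\to\infty$, its mean is
\[
p\ell\sum_{t=1}^{X/\ell}\varphi(\theta\ell t)=(1+o(1))\frac p\theta\int_0^\infty\varphi=(1+o(1))\frac{\pi^2p}{6\theta}=(1+o(1))\frac{L}{2\tau}.
\]
Its variance is at most $(p/\theta)\int_0^\infty\varphi^2=O(L)$. Now use Chebyshev's inequality and the monotonicity of $Z$.
\end{proof}

\begin{conv}\label{conv:profile}
Unless stated otherwise, probabilities are conditional on a profile satisfying Lemma~\ref{l:profile}. Our estimates are uniform over such profiles, so a.a.s.\ conclusions also hold unconditionally.
\end{conv}

Under this convention the $a_j$ are independent, and $a_j$ is uniform on the $\ell$ integers in $(\bar a_j-\ell,\bar a_j]$. We have $k=O(L^2)$ and $1/(pL)\le m\le(\log L)/p$. Hence
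\begin{equation}\label{e:rounding}
\sum_jf_j\le L^3\quad\text{and}\quad0\le\bar w(f)-w(f)\le1/p\qquad\text{for all }f\in\NN^k\text{ with }w(f)\le X.
\end{equation}
Moreover, for linearly independent $v^1,\ldots,v^d\in\ZZ^k$,
\begin{equation}\label{e:collision}
\mathbb P\big[w(v^1)=\cdots=w(v^d)=0\big]\le\ell^{-d}.
\end{equation}
To see this, choose $d$ coordinates on which the vectors have a nonzero minor. Once the other $a_j$ are given, the equations have at most one solution in those coordinates.

We study $\Phi$ through the probability measure on $\NN^k$ given by
\[
\mu_\tau(f)=\frac{1}{Z(\tau)}\exp\Big(-\frac{\tau L}{2\sigma}\bar w(f)\Big).
\]
Its coordinates are independent geometric variables, as in Fristedt's treatment of random partitions \cite{Fristedt}. Let $\typ(\tau,\delta)=\{f\in\NN^k:|\bar w(f)/\sigma-\tau^{-2}|\le\delta\}$.

\begin{lm}\label{l:counting}
Fix $\tau,\delta,y>0$.
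\begin{enumerate}[(a)]
\item For some constant $c>0$, we have $\mu_\tau(\typ(\tau,\delta))\ge1-p^c$. Each $f\in\typ(\tau,\delta)$ satisfies $\mu_\tau(f)\le p^{1/\tau-\tau\delta/2+o(1)}$.
\item $\Phi(y\sigma)=p^{-\sqrt y+o(1)}$.
\item $\Phi(s-2L/p)\le\Phi(s)/3$ for all $s\le2\sigma$.
\end{enumerate}
\end{lm}

\begin{proof}
By Markov's inequality, the quantity
\[
\exp\Big(\frac{(\tau'-\tau)vL}{2}\Big)\frac{Z(\tau')}{Z(\tau)}=\exp\Big(\frac L2(\tau'-\tau)\Big(v-\frac1{\tau\tau'}\Big)+o(L)\Big)
\]
bounds $\mu_\tau(\bar w\ge v\sigma)$ when $\tau'<\tau$, and bounds $\mu_\tau(\bar w\le v\sigma)$ when $\tau'>\tau$. Taking $v=\tau^{-2}\pm\delta$ and $\tau'$ close to $\tau$ gives the first claim of~(a). The second follows from Lemma~\ref{l:profile}(c).

The upper bound in~(b) is $\Phi(y\sigma)\le\exp(\tau yL/2)Z(\tau)$ with $\tau=y^{-1/2}$. For the lower bound, apply~(a) with $\tau^{-2}=y-\delta$ and let $\delta\to0$.

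For~(c), let $u=2L/p$ and assume $s\ge u$, as otherwise the left side is zero. Exactly $\Phi(s-t\bar a_j)$ of the vectors counted by $\Phi(s)$ have $f_j\ge t$. Therefore
\[
s\,\Phi(s)\ge\sum_{\bar w(f)\le s}\bar w(f)=\sum_j\bar a_j\sum_{t\ge1}\Phi(s-t\bar a_j)\ge\Phi(s-u)\sum_{\bar a_j\le u}\bar a_j\lfloor u/\bar a_j\rfloor.
\]
The last sum has at least $L$ terms, each at least $u/2$, so it is at least $L^2/p>3s$.
\end{proof}

\begin{lm}\label{l:minimal}
Fix $0<y<1$. Then a.a.s.\ every $a_j\le y\sigma$ is a minimal generator of $\nsg$.
\end{lm}

\begin{proof}
Otherwise $a_j=w(f)$ for some $j$ and some $f\in\NN^k$ with $f_j=0$ and $\bar w(f)\le y\sigma+1/p$. By~\eqref{e:collision}, this has probability at most $k\,\Phi(y\sigma+1/p)/\ell=p^{1-\sqrt y+o(1)}$.
\end{proof}

\begin{prop}\label{p:apery}
A.a.s.\ $\nsg$ is cofinite and generated by $a_1,\ldots,a_k$, with $e=\Theta(L^2)$ and $W\le(1+o(1))\sigma$. Moreover, a.a.s.\ for every $K\ge\log^5L$,
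\[
\#\{s\in\Ap(\nsg):s\le W-KL/p\}\le m\exp(-K/2).
\]
\end{prop}

\begin{proof}
We begin by setting a few generators aside. Let $u$ be the least multiple of $\ell$ with $u\ge(\log L)/p$, let $J=\lceil\log^2L\rceil$, and let $I=(u,(2J+1)u]$. The profile determines which $a_j$ lie in $I$, and by Chebyshev's inequality we may restrict to profiles for which $O(\log^3L)$ of them do. Define $\Phi'$ like $\Phi$, counting only vectors with $f_j=0$ whenever $a_j\in I$. By~\eqref{e:rounding},
\[
\Phi(s)\le\exp(O(\log^4L))\,\Phi'(s)\qquad\text{for }s\le X.
\]
Let $s_0$ be the least integer with $\Phi'(s_0)\ge1/p$. Using Lemma~\ref{l:counting}(b), we obtain
\begin{equation}\label{e:szero}
s_0\le(1+o(1))\sigma\qquad\text{and}\qquad\Phi(s_0-1)\le p^{-1}\exp(O(\log^4L)).
\end{equation}

Let $U_0\subseteq\ZZ/m\ZZ$ be the set of residues of the weights of the vectors counted by $\Phi'(s_0)$. Choose $q=\lceil1/p\rceil$ of these vectors, in a way that depends only on the profile. By~\eqref{e:collision}, the expected number of ordered pairs of them with equal weight is at most $q+q^2/\ell\le2q^2/\ell$. So a.a.s.\ there are at most $Lq^2/\ell$ such pairs, and by Cauchy--Schwarz the vectors have at least $\ell/L$ distinct weights. At most $s_0/m+1\le L^3$ of these weights lie in any one residue class. Thus $|U_0|\ge mL^{-9}$ a.a.s.

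Next we enlarge $U_0$ by random translation, in the manner of Erd\H os and R\'enyi \cite{ER}. The event that $m\le u$ and $|U_0|\ge mL^{-9}$ depends only on $\gens\setminus I$. In this step we condition on such a set $\gens\setminus I$ instead of on the profile. Choose $J$ disjoint subintervals of $I$ of length $m\lceil u/m\rceil\le2u$. Each misses $\gens$ with probability at most $1/L$, so a.a.s.\ none does. Given this, pick a uniformly random element $c_t$ of $\gens$ from the $t$-th subinterval. The $c_t$ are independent and uniform modulo $m$.

Put $U_t=U_{t-1}\cup(U_{t-1}+c_t)$ and $\delta_t=|U_t|/m$. Given the earlier steps, $1-\delta_t$ has mean $(1-\delta_{t-1})^2$. Call step $t$ a success if
\[
\delta_{t-1}\le\tfrac12\text{ and }\delta_t\ge\tfrac54\delta_{t-1},\qquad\text{or}\qquad\delta_{t-1}>\tfrac12\text{ and }1-\delta_t\le(1-\delta_{t-1})^{3/2}.
\]
Apply Markov's inequality to $2\delta_{t-1}-\delta_t\ge0$ in the first case and to $1-\delta_t$ in the second. This shows that each step succeeds with conditional probability at least $1/4$. Since $\delta_0\ge L^{-9}$ and $\log m\le2L$, it takes only $O(\log L)$ successes to force $1-\delta_t<1/m$. Hence $U_J=\ZZ/m\ZZ$ a.a.s.

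Every residue class modulo $m$ now contains an element of $\langle a_1,\ldots,a_k\rangle$ of size at most
\[
s_0+J(2J+1)u\le s_0-1+L/p<X.
\]
So this semigroup contains all integers beyond $X$ and equals $\nsg$, and $W\le s_0-1+L/p\le(1+o(1))\sigma$. We have $e=\Theta(L^2)$ by Lemmas~\ref{l:profile}(b) and~\ref{l:minimal}. Finally, each $s\in\nsg$ with $s\le W-KL/p$ is the weight of a vector with rounded weight at most $s_0-1-(K-2)L/p$. By Lemma~\ref{l:counting}(c) and~\eqref{e:szero}, the number of such $s$ is at most $3^{2-K/2}p^{-1}\exp(O(\log^4L))$. Since $\log 3>1$, this is at most $m\exp(-K/2)$ for $K\ge\log^5L$.
\end{proof}

\section{The simplicial complexes of factorizations}\label{sec:fixed}

Here we evaluate~\eqref{e:divisor} in a fixed homological degree. The following example shows the configurations that determine the answer.

\begin{example}\label{ex:345}
In $\langle3,4,5\rangle$, the factorizations of $8$ are $3+5$ and $4+4$. They share no generator, so $\Delta_8$ is disconnected and contributes to $\beta_1$. The factorizations of $13$ are $3+5+5$, $4+4+5$ and $3+3+3+4$. Any two share a generator, but all three do not. So $\Delta_{13}$ is a hollow triangle and contributes to $\beta_2$. Such sets of factorizations are the basic fibers of Peeva and Sturmfels \cite{PS}.
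\end{example}

\begin{defn}\label{d:tuples}
Let $(f^1,\ldots,f^r)$ be a tuple of vectors in $\NN^k$ with coordinatewise minimum $g$. Its \emph{reduction} is $(f^1-g,\ldots,f^r-g)$, and it is \emph{reduced} if $g=0$. It is \emph{independent} if the vectors are affinely independent. It is \emph{balanced} if $w(f^1)=\cdots=w(f^r)$, and this common value is then its \emph{degree}.
\end{defn}

A tuple is uniquely specified by its reduction and by $g$, which is arbitrary. Hence
\begin{equation}\label{e:reduced}
\sum_{(f^1,\ldots,f^r)\text{ reduced}}\exp\Big(-\frac{\tau L}{2\sigma}\sum_t\bar w(f^t)\Big)=\frac{Z(\tau)^r}{Z(r\tau)}.
\end{equation}
For fixed $r\ge2$ and $y>0$, Lemma~\ref{l:profile}(c) gives
\begin{equation}\label{e:saddle}
\exp\Big(\frac{r\tau yL}{2}\Big)\frac{Z(\tau)^r}{Z(r\tau)}=p^{-\sqrt{(r^2-1)y}+o(1)}\qquad\text{when }\tau=\sqrt{(1-r^{-2})/y}.
\end{equation}
The exponent $\gamma_i$ will come from~\eqref{e:saddle} with $r=i+1$ and $y=1$, after paying a factor $p$ for each of the $i$ equations that make a tuple balanced.

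\begin{lm}\label{l:tuples}
Fix $r\ge2$ and $1\le y\le2$. A.a.s.\ the number of balanced reduced $r$-tuples of degree at most $y\sigma$ is at most $p^{r-1-\sqrt{(r^2-1)y}+o(1)}$.
\end{lm}

\begin{proof}
The vectors in such a tuple have rounded weight at most $y\sigma+1/p$. By~\eqref{e:reduced} and~\eqref{e:saddle}, at most $p^{-\sqrt{(r^2-1)y}+o(1)}$ reduced tuples have this property. Each independent one is balanced with probability at most $\ell^{1-r}$. By Markov's inequality, the bound holds a.a.s.\ for independent $r$-tuples. Since $\sqrt{(r^2-1)y}-(r-1)$ is increasing in $r\ge1$, the same bound holds for all shorter independent tuples.

Now take any tuple counted by the lemma, and choose among its members an affine basis of its affine span. Record the positions of the basis, and the coefficients expressing each $f^t$ as an affine combination of the basis. By Cramer's rule and~\eqref{e:rounding}, there are $L^{O(1)}$ possible records. Let $g'$ be the coordinatewise minimum of the basis. The reduction of the basis is an independent balanced reduced tuple of degree at most $y\sigma$. Together with the record, it determines $f^t-g'$ for every $t$. It then determines $g'=-\min_t(f^t-g')$, because the original tuple is reduced. So allowing dependent tuples multiplies the bound by only $L^{O(1)}$.
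\end{proof}

\begin{prop}\label{p:upper}
Fix $i\ge1$. Then a.a.s.\ $\beta_i\le p^{-\gamma_i+o(1)}$ over every field.
\end{prop}

\begin{proof}
Fix $\eta>0$ with $y=1+(i+2)\eta\le2$, and let $C$ be the set of minimal generators of size at most $\eta\sigma$. Call $s\in\nsg$ \emph{critical} if $\widetilde H_{j-1}(\Delta_s^C;\kk)\ne0$ for some $j\le i$ and some field $\kk$. Each of these groups has dimension at most $\binom ej$. By Lemma~\ref{l:onevariable} applied to $\bar R$, and by~\eqref{e:divisor},
\[
\beta_i\le\sum_{j\le i}\binom{e}{i-j}h_j(C;R)\le L^{O(1)}\cdot\#\{\text{critical }s\}.
\]

A complex with nonempty vertex set that contains every set of at most $i+1$ vertices has no reduced homology below dimension $i$. Let $s$ be critical. Applying this observation to $\Delta_s^C$ shows that $s\le F+(i+1)\eta\sigma$, which is at most $y\sigma$ by Proposition~\ref{p:apery}. Applying it to the nerve shows that $s$ has $i+1$ factorizations, not necessarily distinct, that share no element of $C$.

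View these factorizations as vectors in $\NN^k$. Their coordinatewise minimum $g$ uses only generators larger than $\eta\sigma$, so there are at most $(k+1)^{2/\eta}=L^{O(1)}$ possibilities for $g$. The integer $s$ is determined by $g$ and the reduction of the tuple. Lemma~\ref{l:tuples} therefore gives
\[
\beta_i\le p^{\,i-\sqrt{i(i+2)y}+o(1)},
\]
and we let $\eta\to0$.
\end{proof}

For the lower bound we must produce many balanced tuples. We work beyond $\sigma$, where vectors outnumber weights and the pigeonhole principle forces coincidences. Passing to reductions then brings the degree back below $\sigma$, where additional factorizations are rare.

\begin{prop}\label{p:lower}
Fix $i\ge1$. A.a.s.\ there are at least $p^{-\gamma_i+o(1)}$ elements $s\in\nsg$ for which $\Delta_s$ is homotopy equivalent to a sphere of dimension $i-1$.
\end{prop}

\begin{proof}
Let $r=i+1$. Fix $y$ with $1-r^{-2}<y<1$, and let $\tau$ be as in~\eqref{e:saddle}, so that $1<\tau^{-2}<4/3$. Fix $\delta>0$ so small that $y+2\delta<1$ and $\kappa=1/\tau-\tau\delta/2>1$. Write $\typ=\typ(\tau,\delta)$. The \emph{mass} of a set of $r$-tuples means its measure under $\mu_\tau^{\otimes r}$. Weights of vectors in $\typ$ lie in $\{0,\ldots,X\}$. So by H\"older's inequality, for all values of the $a_j$, the balanced tuples in $\typ^r$ have mass at least
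\begin{equation}\label{e:holder}
\mu_\tau(\typ)^r(X+1)^{1-r}=p^{r-1+o(1)}.
\end{equation}

For a tuple in $\typ^r$ with minimum $g$ and reduction $(\hat f^1,\ldots,\hat f^r)$, consider the following conditions.
\begin{enumerate}[(i)]
\item The tuple is independent.
\item $g\in\typ(r\tau,\delta)$.
\item For each $t$, both the $t$-th unit vector of $\ZZ^r$ and its complement in $\{0,1\}^r$ occur among the columns $(\hat f^1_j,\ldots,\hat f^r_j)$, $1\le j\le k$.
\item Every vector in $\NN^k$ of weight $w(\hat f^1)$ is one of $\hat f^1,\ldots,\hat f^r$.
\end{enumerate}
Only~(iv) depends on the exact values of the $a_j$. Since $\tau^{-2}-(r\tau)^{-2}=y$, condition~(ii) implies
\begin{equation}\label{e:level}
|\bar w(\hat f^t)/\sigma-y|\le2\delta\qquad\text{for all }t.
\end{equation}
We claim that the balanced tuples violating one of the conditions have expected mass at most $p^{r-1+c}$, for some constant $c>0$.

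First consider tuples whose affine span has dimension $d<r-1$. An affine subspace of dimension $d$ projects injectively to some $d$ coordinates, so it contains at most $(L^3+1)^d$ vectors of $\typ$. Choosing an affine basis first, we see from Lemma~\ref{l:counting}(a) that these tuples have mass at most $p^{\kappa(r-1-d)+o(1)}$. Each is balanced with probability at most $\ell^{-d}$. Their contribution is as claimed, because $\kappa>1$.

Next, $g$ has law $\mu_{r\tau}$ under $\mu_\tau^{\otimes r}$, so the tuples violating~(ii) have mass at most a fixed positive power of $p$. The same is true for~(iii). Indeed, the columns are independent, and there are $(1+o(1))L$ indices with $L/p<\bar a_j\le2L/p$. At each such index the parameter $\exp(-\tau L\bar a_j/(2\sigma))$ is bounded away from $0$ and $1$, so each required column appears with probability bounded below. An independent tuple is balanced with probability at most $\ell^{1-r}$, so these contributions are also as claimed.

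Finally, take a tuple satisfying (i)--(iii), and let $f'\in\NN^k$ differ from all $\hat f^t$. Then $f'$ is not in their affine span: if $f'=\sum_t\alpha_t\hat f^t$ with $\sum_t\alpha_t=1$, the unit columns force every $\alpha_t$ to lie in $\NN$. By~\eqref{e:collision}, the probability that the tuple is balanced and $w(f')=w(\hat f^1)$ is at most $\ell^{-r}$. By~\eqref{e:rounding} and~\eqref{e:level}, only vectors with $\bar w(f')\le(y+2\delta)\sigma+1/p$ need be considered. The contribution of~(iv) is thus at most $p^{r-\sqrt{y+2\delta}+o(1)}$. This proves the claim.

By~\eqref{e:holder} and Markov's inequality, the balanced tuples satisfying (i)--(iv) a.a.s.\ have mass at least $p^{r-1+o(1)}$. On the other hand, by~\eqref{e:saddle}, all tuples with a given reduction satisfying~\eqref{e:level} together have mass
\[
\exp\Big(-\frac{\tau L}{2\sigma}\sum_t\bar w(\hat f^t)\Big)\frac{Z(r\tau)}{Z(\tau)^r}\le p^{\sqrt{(r^2-1)y}-r\delta+o(1)}.
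\]
So at least $p^{r-1-\sqrt{(r^2-1)y}+r\delta+o(1)}$ different reductions occur. By~(iv), at most $r!$ of them have the same degree.

Let $s$ be one of these degrees. Since $s\le(y+2\delta)\sigma$, Lemma~\ref{l:minimal} and~(iv) show that $\hat f^1,\ldots,\hat f^r$ are exactly the factorizations of $s$. No generator is used by all of them, while by~(iii) any $r-1$ of them share a generator. Their nerve is the boundary of a simplex on $r$ vertices, which is a sphere of dimension $i-1$. Letting $\delta\to0$ and then $y\to1$ completes the proof.
\end{proof}

\begin{thm}\label{t:fixed}
For each fixed $i\ge0$, a.a.s.\ $\beta_i=p^{-\gamma_i+o(1)}$ over every field.
\end{thm}

\begin{proof}
We have $\beta_0=1$. For $i\ge1$, combine Propositions~\ref{p:upper} and~\ref{p:lower} with~\eqref{e:divisor}.
\end{proof}

\section{Lower bounds from pure resolutions}\label{sec:pure}

This section is deterministic. We show that a module has nearly the largest possible Koszul homology if most of it is annihilated by a small power of the maximal ideal. For standard graded modules of small regularity, lower bounds for Betti numbers can be read from the Boij--S\"oderberg decomposition, as in \cite{Erman}. Our modules have no standard grading, so we instead tensor them with a pure resolution. The comparison~\eqref{e:tor} below is a standard one, used for example by Walker \cite{Walker}.

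Throughout, $C$ and $D$ are disjoint finite sets, $n=|D|\ge1$, $r$ is a positive integer, and $N$ is a finite-dimensional $\kk[x_{C\cup D}]$-module. Given $d_0<\cdots<d_n$, take $Y$, $E_\bullet$ and $b_j$ over $\kk[x_D]$ as in Theorem~\ref{t:pure}. Let $\cplx$ be the total complex of the tensor product, over $\kk[x_D]$, of $E_\bullet$ with the Koszul complex of $N$ on $C$. Its term $\cplx_{j,l}$ is a sum of $b_j\binom{|C|}{l}$ copies of $N$. The map $\cplx_{j,l}\to\cplx_{j-1,l}$ is a matrix of forms of degree $d_j-d_{j-1}$ in $x_D$, and the map $\cplx_{j,l}\to\cplx_{j,l-1}$ has entries in $(x_C)$.

The complex $\cplx$ computes $\Tor^{\kk[x_{C\cup D}]}(N,Y)$, where $(x_C)$ acts on $Y$ as zero. Since $Y$ has a filtration with $\dim Y$ quotients equal to $\kk$,
\begin{equation}\label{e:tor}
\dim H_i(\cplx)\le\dim Y\cdot h_i(C\cup D;N).
\end{equation}
Call $\xi=d_n-d_0-n$ the \emph{excess} of the degree sequence. We have $|d_l-d_j|\le|l-j|+\xi$, and so
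\begin{equation}\label{e:excess}
\frac{b_j}{\dim Y}\ge\binom nj\binom{j+\xi}{\xi}^{-1}\binom{n-j+\xi}{\xi}^{-1}\ge\binom nj(n+1)^{-2\xi}.
\end{equation}

\begin{prop}\label{p:killed}
If $(x_D)^rN=0$, then
\[
P(C\cup D;N)\succeq(n+1)^{-4r}(1+z)^nP(C;N).
\]
\end{prop}

\begin{proof}
Fix $0\le j\le n$. Choose $d_j-d_{j-1}=r$ if $j>0$, choose $d_{j+1}-d_j=r$ if $j<n$, and let all other consecutive differences be $1$. The excess is at most $2r-2$. The maps $\cplx_{j+1,l}\to\cplx_{j,l}\to\cplx_{j-1,l}$ vanish. Hence $\cplx_{j,\bullet}$ is a direct summand of $\cplx$, and it consists of $b_j$ shifted copies of the Koszul complex of $N$ on $C$. By~\eqref{e:tor} and~\eqref{e:excess},
\[
h_i(C\cup D;N)\ge(n+1)^{4-4r}\binom njh_{i-j}(C;N).
\]
Now average over the $n+1$ values of $j$.
\end{proof}

We cannot apply Proposition~\ref{p:killed} to $\bar R$ with a small $r$. Nor can we yet replace $\bar R$ by its part of high degree, since the error would exceed the lower bound obtained. The next result avoids this problem by moving the second jump in the degree sequence one step to the right. This makes $b_{j+1}$ small compared with $b_j$.

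\begin{prop}\label{p:mostlykilled}
Suppose that a subspace $N'\subseteq N$ is annihilated by $(x_D)^r$ and by $(x_C)$, and that
\[
\dim N'-\dim\big((x_C)N\big)\ge\tfrac12\dim N.
\]
Then for $8r\le j\le n$ and every $l\ge0$,
\[
h_{j+l}(C\cup D;N)\ge\frac14(n+1)^{-18rn/j}\binom nj\binom{|C|}{l}\dim N.
\]
\end{prop}

\begin{proof}
Let $\rho=\lceil8rn/j\rceil$. Choose $d_j-d_{j-1}=r$, choose $d_{j+2}-d_{j+1}=\rho$ if $j+2\le n$, and let all other consecutive differences be $1$. The excess is at most $9rn/j$. If $j=n$, set $b_{j+1}=0$. Otherwise the products in Theorem~\ref{t:pure} telescope, giving
\[
\frac{b_{j+1}}{b_j}=\frac{r}{r+j}\cdot\frac{\rho+n-j-1}{\rho}\le\frac rj+\frac{rn}{j\rho}\le\frac14.
\]

Let $V\subseteq\cplx_{j,l}$ be the sum of the $b_j\binom{|C|}{l}$ copies of $N'$. By hypothesis, $V$ consists of cycles. A boundary lying in $V$ equals its own $(j,l)$-component, so it lies in the sum of $(x_C)\cplx_{j,l}$ and the image of $\cplx_{j+1,l}\to\cplx_{j,l}$. Therefore
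\[
\dim H_{j+l}(\cplx)\ge\binom{|C|}{l}\Big(b_j\dim N'-b_j\dim\big((x_C)N\big)-b_{j+1}\dim N\Big)\ge\frac{b_j}{4}\binom{|C|}{l}\dim N.
\]
Apply~\eqref{e:tor} and~\eqref{e:excess}.
\end{proof}

\section{Binomial and normal approximations}\label{sec:approx}

We now apply Section~\ref{sec:pure} to $\bar R$, in order to estimate $\beta_i$ for all $i$ (Theorem~\ref{t:uniform}) and to prove the normal law (Theorem~\ref{t:normal}). Assume that $p$ is small, and that the conclusions of Lemma~\ref{l:profile}, Lemma~\ref{l:minimal} with $y=1/2$, and Proposition~\ref{p:apery} hold. These events do not depend on the field. They have the following three consequences.

First, for fixed $1/2\le\alpha<2$, the set $G$ has $(1+o(1))L^\alpha$ elements of size at most $L^\alpha/p$. Second, since $W/m+1\le L^3$, every variable acts on $\bar R$ with nilpotency index at most $L^3$. Third, for fixed $1<\alpha<2$, consider the ideal
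\[
N_\alpha=\operatorname{span}\{\chi^s:s\in\Ap(\nsg),\ s>W-L^\alpha/p\}\subseteq\bar R.
\]
It is annihilated by $\chi^s$ for every $s\in\nsg$ with $s\ge L^\alpha/p$, and
\begin{equation}\label{e:top}
\dim(\bar R/N_\alpha)\le m\exp(-L^{\alpha-1}/2).
\end{equation}
The decimal exponents below are chosen for convenience.

\begin{prop}\label{p:bulk}
Over every field, the following hold.
\begin{enumerate}[(a)]
\item $\sum_i\beta_i\ge m\,2^e\exp(-L^{0.56})$.
\item $\beta_i\ge\binom{e-1}{i}p^{-1+o(1)}$ uniformly for $L^{0.7}\le i\le e-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Partition $G$ into the sets
\[
T=\{a\le L^{0.5}/p\},\qquad D=\{L^{0.5}/p<a\le L^{1.05}/p\},\qquad C=\{a>L^{1.05}/p\}.
\]
Let $r=\lceil L^{0.55}\rceil$, $n=|D|=(1+o(1))L^{1.05}$, and $n'=|T|+|C|=e-1-n$. The ideal $N'=N_{1.05}$ is annihilated by $(x_D)^r$ and $(x_C)$. By~\eqref{e:top}, we have $\dim N'=(1-o(1))m$ and
\[
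\dim\big((x_C)\bar R\big)\le|C|\dim(\bar R/N')=o(m).
\]
So Proposition~\ref{p:mostlykilled} applies to $N=\bar R$. Adjoining the variables in $T$ by Lemma~\ref{l:onevariable}, we get
\[
\beta_{j+l+l'}\ge\frac m4L^{-3|T|}(n+1)^{-18rn/j}\binom nj\binom{|C|}{l}\binom{|T|}{l'}
\]
for $8r\le j\le n$ and all $l,l'$. Average over the $|T|+1$ values of $l'$ with $l+l'$ fixed. Since $|T|\le r$, Vandermonde's identity gives
\begin{equation}\label{e:bulk}
\beta_i\ge m\exp\Big(-O\Big(\frac{rn\log L}{j}\Big)\Big)\binom nj\binom{n'}{i-j}\qquad\text{for }8r\le j\le n.
\end{equation}
Taking $j=\lceil n/2\rceil$ and summing over $i$ proves~(a).

For~(b), let $j_0=\lceil L^{0.7}\rceil$ and $i\ge j_0$. If $j\ge j_0$, then $rn/j=O(L^{0.9})$, so the exponential factor in~\eqref{e:bulk} is $p^{o(1)}$. If $j<j_0$, then
\[
\binom nj\binom{n'}{i-j}\le(n')^{j_0}\binom{n}{j_0}\binom{n'}{i-j_0},
\]
and $(n')^{j_0}=p^{o(1)}$. Thus each of the $n+1$ terms of $\binom{e-1}{i}=\sum_j\binom nj\binom{n'}{i-j}$ is at most $p^{o(1)}\beta_i/m$.
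\end{proof}

\begin{thm}\label{t:uniform}
A.a.s.\ $\beta_i=\binom{e-1}{i}p^{-\gamma_i+o(1)}$, uniformly over all $0\le i\le e-1$ and all fields.
\end{thm}

\begin{proof}
Fix $\varepsilon>0$, and choose $i_0$ with $\gamma_{i_0}>1-\varepsilon$. Theorem~\ref{t:fixed} handles $i\le i_0$. For $i>i_0$ we have $1-\varepsilon<\gamma_i<1$, so it suffices to show that
\[
p^{-1+\varepsilon+o(1)}\le\beta_i\Big/\binom{e-1}{i}\le p^{-1+o(1)}.
\]
The upper bound is~\eqref{e:artinian}, and for $i\ge L^{0.7}$ the lower bound is Proposition~\ref{p:bulk}(b).

Suppose $i_0<i<L^{0.7}$, and let $C$ be obtained from $G$ by deleting any $i$ elements. By Lemma~\ref{l:onevariable},
\[
L^{-3i}(1+z)^iP(C;\bar R)\preceq P(G;\bar R)\preceq(1+z)^iP(C;\bar R).
\]
The second inequality gives some $j\le i_0$ with $h_j(C;\bar R)\ge2^{-i}\beta_{i_0}$. The first then gives $\beta_i\ge(2L^3)^{-i}\beta_{i_0}$. In this range both $(2L^3)^i$ and $\binom{e-1}{i}$ are $p^{o(1)}$, so the lower bound follows from Theorem~\ref{t:fixed} for $i_0$.
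\end{proof}

The error in Theorem~\ref{t:uniform} is too large to give the normal law directly. To obtain it, we show that most variables contribute an exact binomial factor, and that the remaining ones move the distribution by only $o(\sqrt e)$ from its expected center.

\begin{thm}\label{t:normal}
A.a.s., uniformly over all $i$ and all fields,
\[
\sqrt{\frac{\pi e}{2}}\cdot\frac{\beta_i}{\sum_j\beta_j}=\exp\Big(-\frac{2(i-e/2)^2}{e}\Big)+o(1).
\]
\end{thm}

\begin{proof}
Let $N=N_{1.6}$. The long exact sequence of Koszul homology, \eqref{e:top} and Proposition~\ref{p:bulk}(a) give
\begin{equation}\label{e:truncate}
\sum_i|\beta_i-h_i(G;N)|\le2\sum_ih_i(G;\bar R/N)\le m\,2^e\exp(-L^{0.6}/2)\le\exp(-L^{0.59})\sum_i\beta_i.
\end{equation}
For $C\subseteq G$, let $\lambda_C$ be the probability distribution on $\ZZ$ proportional to $i\mapsto h_i(C;N)$. Since $\sqrt e=O(L)$, it suffices by~\eqref{e:truncate} to prove the theorem with $\lambda_G(i)$ in place of $\beta_i/\sum_j\beta_j$.

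Write $B_n(i)=2^{-n}\binom ni$, and partition $G$ into the sets
\[
G_1=\{a\le L^{1.3}/p\},\qquad G_2=\{L^{1.3}/p<a\le L^{1.6}/p\},\qquad G_3=\{a>L^{1.6}/p\}.
\]
Their sizes satisfy $n_1\sim L^{1.3}$, $n_2\sim L^{1.6}$ and $n_3\sim e$. We have $h_i(G_1;N)\le m\binom{n_1}{i}$. By Lemma~\ref{l:onevariable}, \eqref{e:truncate} and Proposition~\ref{p:bulk}(a),
\[
\sum_ih_i(G_1;N)\ge2^{-n_2-n_3}\sum_ih_i(G;N)\ge m\,2^{n_1}\exp(-L^{0.56}).
\]
Hence, pointwise,
\[
\lambda_{G_1}\le\exp(L^{0.56})\,B_{n_1}.
\]
Next, $(x_{G_2})^rN=0$ for $r=\lceil L^{0.3}\rceil$. Bound each $h_i(G_1\cup G_2;N)$ from above by Lemma~\ref{l:onevariable}, and bound their sum from below by Proposition~\ref{p:killed}. This gives
\[
\lambda_{G_1\cup G_2}\le\exp(L^{0.31})\,(\lambda_{G_1}*B_{n_2}),
\]
where $*$ denotes convolution.

By the Chernoff bound, $B_n$ gives mass at most $2\exp(-2t^2/n)$ to the integers at distance more than $t$ from $n/2$. Take $t=L^{0.98}$. By the last two displays, the mass that $\lambda_{G_1\cup G_2}$ gives to the integers at distance more than $2t$ from $(n_1+n_2)/2$ is at most
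\[
2\exp(L^{0.31})\Big(\exp(L^{0.56}-L^{0.66})+\exp(-L^{0.36})\Big)=o(1).
\]

Finally, $(x_{G_3})N=0$, so $\lambda_G=\lambda_{G_1\cup G_2}*B_{n_3}$ exactly. The local de Moivre--Laplace theorem states that, uniformly in $i$,
\[
\sqrt{\pi n_3/2}\;B_{n_3}(i)=\exp\big(-2(i-n_3/2)^2/n_3\big)+o(1).
\]
Average this formula against $\lambda_{G_1\cup G_2}$. Since $t=o(\sqrt{n_3})$, $n_3\sim e$ and $n_1+n_2+n_3=e-1$, the result follows.
\end{proof}

\begin{remark}\label{r:scope}
Our estimates describe typical semigroups. They do not determine the expectations of the $\beta_i$, which may be affected by rare profiles. They also leave open the sparser range $1/M\ll p\ll(\log^2M)/M$ of the model of \cite{DLOW}, and the exact size of the factor $p^{o(1)}$ in Theorem~\ref{t:uniform}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Cofiniteness is part of Proposition~\ref{p:apery}. Part~(a) is Theorem~\ref{t:uniform}, part~(b) consists of its cases $i=1$ and $i=e-1$, and part~(c) is Theorem~\ref{t:normal}.
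\end{proof}

\end{document}
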